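\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathscr H_\star}
\newcommand{\UU}{\mathscr U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\f}{\varphi}
\newcommand{\del}{\partial}
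\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathbf e}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf Maximal tori for infinitely many rotators:\\ the exact regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider infinitely many rotators, with frequencies of size $|j|^{-q}$, coupled by a potential whose analyticity width in the $j$-th angle is proportional to a weight $h_j$. Corsi, Gentile and Procesi proved that most maximal tori persist if $h_j$ grows at least as $(\log|j|)^\tau$ with $\tau>2$. We show that most maximal tori persist for every potential, with a loss of regularity $s$, if and only if $\sum_j|j|^{2q}e^{-sh_j}<\infty$. If the series converges, the frequencies to be excluded have measure $O(\sqrt\e)$, which is optimal. If it diverges, there is a potential for which almost no frequency carries such a torus. In particular, for the Sobolev weights $h_j=\log|j|$ persistence holds exactly for $s>2q+1$. We also determine exactly when the set of frequencies can be chosen independently of the potential.
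\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

For a non-degenerate integrable system with finitely many degrees of freedom, an analytic perturbation of size $\e$ destroys at most a fraction $O(\sqrt\e)$ of the maximal invariant tori \cite{Kol,Arn,Nei,Po82}. With infinitely many degrees of freedom there are many inequivalent notions of analyticity, and one has to specify how fast the influence of the $j$-th degree of freedom fades as $|j|\to\infty$. A recurrent question since the first results in this direction \cite{FSW,Po90,CP} is how slow this decay is allowed to be.

A model in which the question can be posed cleanly is the system of rotators
\begin{equation}\label{ham}
\mathcal H(\theta,I)=\frac12\sum_{j\in\Z}I_j^2+\e f(\theta),\qquad f(\theta)=\sum_\nu f_\nu e^{\ii\nu\cdot\theta},
\end{equation}
with actions $I_j=O(|j|^{-q})$ and $q>1/2$, so that the energy is finite. Given weights $h_j\to\infty$, set $|\nu|_\star=\sum_jh_j|\nu_j|$, and say that $f$ has regularity $s$ if $\sum_\nu|f_\nu|e^{s|\nu|_\star}<\infty$. Corsi, Gentile and Procesi \cite{CGP} proved that, if $f$ has regularity $2s$, then tori of regularity $s$ exist for a set of frequencies of asymptotically full measure, provided that
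\begin{equation}\label{old}
\liminf_{j\to\infty}\frac{h_j}{(\log j)^\tau}>0\qquad\hbox{for some }\tau>2 .
\end{equation}
Their proof is a tree expansion for frequencies satisfying a Bryuno condition, and \eqref{old} ensures that this condition is typical. For $h_j=(\log|j|)^2$ no bounded frequency vector satisfies it (Remark \ref{nobryuno}).

The same barrier appears in related problems. For the nonlinear Schr\"odinger equation, Bourgain's construction of maximal tori \cite{Bou} was extended by Cong \cite{Cong} to the weights \eqref{old}. For particles with long range interactions, the theorem of Dolgopyat, Fayad and Paradela \cite{DFP} was extended to the same weights by Cong, Ding, Zhang and Zhao \cite{CDZZ}. For other recent work on lattices see \cite{TL25,CoPr,lattice}. The weights $h_j=\log|j|$ correspond to polynomial decay, that is, to Sobolev regularity. Persistence of maximal tori in this regime is a problem raised for PDEs by Kuksin \cite[Problem 7.1]{Kuk} and recalled in \cite[Section 3]{CGP}. For the Schr\"odinger equation, non-maximal Sobolev tori were constructed by Biasco, Massetti and Procesi \cite{BMP}, while Tong and Li \cite{TL26} found a Diophantine multiplier for which maximal tori with polynomial decay locally fail to persist.

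In this paper we determine exactly the range of validity of the theorem of \cite{CGP}. We prove that
\begin{enumerate}
\item its conclusion holds for a given $s$ if and only if $\sum_j|j|^{2q}e^{-sh_j}<\infty$;
\item whenever it holds, the excluded frequencies have measure $O(\sqrt\e)$, as in finite dimension;
\item the set of frequencies can be taken independent of $f$ if and only if $\sum_j|j|^{q}e^{-sh_j/2}<\infty$.
\end{enumerate}
The necessity of the two conditions is seen on uncoupled pendula. They express the summability of the relative widths of the resonances $\om_j=0$, in the spirit of Chirikov's criterion \cite{Chi}. The substance of the result is that all the other resonances, of all orders, impose no further restriction, even at the borderline.

The proof uses no Diophantine or Bryuno condition. As in the renormalization schemes of \cite{Koch,BGK}, at each step we eliminate only the harmonics whose small divisor is above the current scale. We treat the frequency vector as a random variable which is revealed with increasing precision. When the scale is divided by $L$, a resonant coefficient grows by about $L^2$ relative to the twist, while it stays resonant with probability about $1/L$. Hence the sum of the $p$-th powers of the coefficients contracts on average if $p<1/2$. Fractional moments are a classical tool in localization theory \cite{AM,Imb}, and they are used for a single normal form step in \cite{TL26}.

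This argument alone does not reach the threshold, which corresponds to $p=1/2$. However, the only critical terms are those depending on a single angle. We collect them, site by site, into effective pendulum potentials, and we integrate each pendulum exactly when the scale reaches $|j|^{-q}$. A deterministic estimate shows that the effective potential at a site is at most twice the total initial interaction involving that site, and this yields the exact condition.

\section{Functional setting and main results}\label{setting}

We work in the setting of \cite{CGP}, which follows \cite{MP}. We write $\jap j=\max\{1,|j|\}$, and denote by $\|\cdot\|$ the sup-norm, by $\|\cdot\|_1$ the $\ell^1$-norm and by $\ee_j$ the $j$-th unit vector.

\begin{defi}
Let $h_j=h_{-j}>0$ be non-decreasing in $|j|$ and divergent. On the set $\Z^\Z_f$ of finitely supported integer sequences put $|\nu|_\star:=\sum_jh_j|\nu_j|$. For a Banach space $X$ and $s\ge0$, let $\HH^s(\T^\Z,X)$ be the space of the functions $u\colon\T^\Z\to X$ such that
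\[
u(\f)=\sum_{\nu\in\Z^\Z_f}u_\nu e^{\ii\nu\cdot\f},\qquad \|u\|_s:=\sum_{\nu\in\Z^\Z_f}|u_\nu|_Xe^{s|\nu|_\star}<\infty .
\]
\end{defi}

\begin{defi}
Fix $q>1/2$, and let $\ell^{q,\infty}$ be the space of real sequences with finite norm $\sup_j\jap j^q|\om_j|$. A \emph{ball} of radius $\rho$ is a set
\[
\UU=\prod_{j\in\Z}\bigl[\om^0_j-\rho\jap j^{-q},\,\om^0_j+\rho\jap j^{-q}\bigr],\qquad \om^0\in\ell^{q,\infty}.
\]
We denote by $\meas$ the product of the normalized Lebesgue measures on the factors.
\end{defi}

\begin{defi}
An \emph{invariant torus of regularity $s'$} with frequency vector $\om$ for \eqref{ham} is a function $u\in\HH^{s'}(\T^\Z,\ell^\infty(\R))$ such that, for all $\f$,
\begin{equation}\label{torus}
(\om\cdot\del_\f)^2u(\f)=-\e\,\del_\theta f(\f+u(\f)),\qquad \om+\om\cdot\del_\f u(\f)\in\ell^{q,\infty},
\end{equation}
where $\om\cdot\del_\f$ is the derivative along the flow $\f\mapsto\f+\om t$.
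\end{defi}

Thus $\theta(t)=\f+\om t+u(\f+\om t)$ solves the equations of motion for every $\f$. In the statements below $s'$ is the regularity of the torus and $s$ is the loss of regularity.

\begin{theo}\label{main}
Let $s>0$ and $s'\ge0$, and consider the condition
\begin{equation}\label{cond}
\sum_{j\in\Z}\jap j^{2q}e^{-sh_j}<\infty .
\end{equation}
\begin{enumerate}
\item If \eqref{cond} holds, there is $c>0$, depending only on $q$, $s$ and the weights, with the following property. For any $f\in\HH^{s+s'}(\T^\Z,\R)$, any ball $\UU$ of radius $\rho$ and any $\gamma>0$, there is a measurable set $\Omega_\gamma\subseteq\UU$ with
\[
\meas(\UU\setminus\Omega_\gamma)\le\gamma/\rho
\]
such that, for $\om\in\Omega_\gamma$ and $|\e|\,\|f\|_{s+s'}<c\gamma^2$, the Hamiltonian \eqref{ham} has an invariant torus $u$ of regularity $s'$ with frequency vector $\om$. The function $u$ is analytic in $\e$ and vanishes at $\e=0$.
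\item If \eqref{cond} fails, there is $f\in\HH^{s+s'}(\T^\Z,\R)$ such that, for almost every $\om$ in any ball containing the origin in its interior, and for every $\e\ne0$, there is no invariant torus of regularity $s'$ with frequency vector $\om$.
\end{enumerate}
\end{theo}

Taking $s'=s$ and $\gamma$ proportional to $\sqrt{|\e|}$ gives the optimal form of the main theorem of \cite{CGP}.

\begin{coro}\label{cor}
Given $s>0$, condition \eqref{cond} is equivalent to the following statement: for every $f\in\HH^{2s}(\T^\Z,\R)$ and every ball, invariant tori of regularity $s$ exist for a set of frequency vectors whose measure tends to $1$ as $\e\to0$. In that case the measure is $1-O(\sqrt{|\e|})$. In particular:
\begin{enumerate}
\item the statement holds for all $s>0$ if and only if $h_j/\log j\to\infty$;
\item for $h_j=\log(1+\jap j)$ it holds if and only if $s>2q+1$.
\end{enumerate}
\end{coro}

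The set $\Omega_\gamma$ in Theorem \ref{main} depends on $f$. The threshold for a set which works for all perturbations is different.

\begin{theo}\label{uniform}
Let $s>0$ and $s'\ge0$, and consider the condition
\begin{equation}\label{cond2}
\sum_{j\in\Z}\jap j^{q}e^{-sh_j/2}<\infty .
\end{equation}
\begin{enumerate}
\item If \eqref{cond2} holds, then item 1 of Theorem \ref{main} holds with $\Omega_\gamma$ independent of $f$.
\item If \eqref{cond2} fails, then for almost every $\om$ in any ball containing the origin in its interior there is $f\in\HH^{s+s'}(\T^\Z,\R)$ such that, for every $\e\neq0$, there is no invariant torus of regularity $s'$ with frequency vector $\om$.
\end{enumerate}
\end{theo}

Both existence statements follow from the next result, which is proved in Sections \ref{majorants} to \ref{convergence}. Throughout the paper
\[
p:=5/12 .
\]
For a scalar function $g$ on $\T^\Z$ we set $|g|_\sharp:=\sum_\nu|g_\nu|e^{s'|\nu|_\star+\s\|\nu\|_1}$.

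\begin{prop}\label{kam}
Let $\s\in(0,1]$ and $s'\ge0$. There is $\e_0=\e_0(q,\s)>0$ such that the following holds. Let $F_\nu\ge0$, with $F_0=0$, set $G_\nu:=F_\nu e^{s'|\nu|_\star+5\s\|\nu\|_1}$, and assume that, for some numbers $D_j>0$,
\begin{subequations}\label{hyp}
\begin{align}
&\sum_{\nu:\,\nu_j\ne0}G_\nu\le D_j\le\e_0\jap j^{-2q-1}\qquad\forall j\in\Z,\label{hypa}\\
&\sum_{j}\jap j^q\sqrt{D_j}\le\sqrt{\e_0},\label{hypb}\\
&\sum_\nu G_\nu^p\prod_{j:\,\nu_j\ne0}\jap j^{q/2}\le\e_0^p.\label{hypc}
\end{align}
\end{subequations}
Then any ball $\UU$ of radius $\rho\ge1$ contains a measurable set $\Omega$, with $\meas(\UU\setminus\Omega)\le1/\rho$, such that for all $\om\in\Omega$, all real $f$ with $|f_\nu|\le F_\nu$ and all $\e\in(-1,1)$ there is a solution $u$ to \eqref{torus}, whose components satisfy
\begin{equation}\label{bounds}
\sum_j|u_j|_\sharp\le\s,\qquad\sum_j\jap j^q\,|\om\cdot\del_\f u_j|_\sharp<\infty .
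\end{equation}
Moreover $u$ vanishes at $\e=0$ and extends holomorphically to $|\e|<1$, where the first bound still holds.
\end{prop}

The hypotheses \eqref{hyp} are checked by means of the following result, proved in Section \ref{weights}.

\begin{prop}\label{check}
Let $\s=\min\{1,sh_0/6\}$. For $c>0$ small enough, depending only on $q$, $s$ and the weights, the conditions \eqref{hyp} are satisfied in each of the following cases:
\begin{enumerate}
\item \eqref{cond} holds and $\sum_\nu F_\nu e^{(s+s')|\nu|_\star}\le c$;
\item \eqref{cond2} holds and $F_\nu=c\,e^{-(s+s')|\nu|_\star}$ for all $\nu\ne0$.
\end{enumerate}
\end{prop}

The non-existence statements rest on the following result, proved in Section \ref{pendula}.

\begin{prop}\label{converse}
Let $f=-\sum_ja_j\cos\theta_j$, with $a_j\ge0$ summable. Let $\e\neq0$, and let $\om\in\ell^{q,\infty}$ have rationally independent components.
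\begin{enumerate}
\item If there is an invariant torus of regularity $s'$ with frequency vector $\om$, then
\[
\sum_j\frac{a_je^{s'h_j}}{\om_j^2}<\infty\qquad\hbox{and}\qquad \pi|\om_j|\ge2s'h_j\sqrt{|\e|a_j}\quad\forall j\in\Z .
\]
\item If the equation in \eqref{torus} has a solution $u\colon\T^\Z\to\ell^\infty(\R)$ which is Lipschitz for the sup-distance, then $\sup_ja_j/\om_j^2<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{uniform}]
For the existence statements we may assume $\gamma\le\rho$, $f_0=0$ and $f\neq0$. Equation \eqref{torus} is invariant under $(\om,\e)\mapsto(\om/\gamma,\e/\gamma^2)$. It is therefore enough to apply Proposition \ref{kam} to the ball $\gamma^{-1}\UU$ and to the function $cf/\|f\|_{s+s'}$. For Theorem \ref{main} we take $F_\nu=c|f_\nu|/\|f\|_{s+s'}$, which is allowed by item 1 of Proposition \ref{check}. For Theorem \ref{uniform} we take the $F_\nu$ of item 2, which do not depend on $f$.

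Now let $\UU$ contain the origin in its interior. For $w_j\ge0$ and $k\ge1$, the events $\{|\om_j|\le w_j/k\}$ are independent and have measure at least $\min\{c_0,\jap j^qw_j/(k\rho)\}$, for some $c_0>0$. By the second Borel--Cantelli lemma,
\begin{equation}\label{BC}
\sum_j\jap j^qw_j=\infty\qquad\Longrightarrow\qquad\sup_j\frac{w_j}{|\om_j|}=\infty\quad\hbox{for a.e. }\om\in\UU .
\end{equation}
Also, almost every $\om$ has rationally independent components.

If \eqref{cond} fails, then $\{\jap j^qe^{-sh_j/2}\}\notin\ell^2$, so there is a non-negative $x\in\ell^2$ with $\sum_jx_j\jap j^qe^{-sh_j/2}=\infty$. Set $a_j=x_j^2e^{-(s+s')h_j}$. The corresponding $f$ belongs to $\HH^{s+s'}$, and \eqref{BC} with $w_j=x_je^{-sh_j/2}$ shows that the series in Proposition \ref{converse} diverges for almost every $\om$.

If \eqref{cond2} fails, then \eqref{BC} gives $\sup_je^{-sh_j}/\om_j^2=\infty$ for almost every $\om$. For such an $\om$ choose $x\in\ell^2$ with $\sum_jx_j^2e^{-sh_j}/\om_j^2=\infty$, and define $a_j$ as before.
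\end{proof}

\section{Remarks and open problems}\label{remarks}

\begin{rmk}\label{nobryuno}
The Bryuno condition of \cite{CGP} requires $\sum_m2^{-m}\log(1/\beta(m))<\infty$, where $\beta(m)$ is the minimum of $|\om\cdot\nu|$ over $0<|\nu|_\star\le2^m$. If $h_j=O(\log^2|j|)$, it fails for every bounded $\om$. Indeed, there are at least $k^k$ subsets of $\{1,\dots,k^2\}$ with $k$ elements, and the corresponding sums of frequencies lie in an interval of length $2k\|\om\|$. Hence some $\nu\neq0$ with $|\nu|_\star=O(k\log^2k)$ has $|\om\cdot\nu|\le2k\|\om\|/(k^k-1)$. Choosing $k$ of order $2^m/m^2$, we see that for large $m$ the $m$-th term of the series is at least a constant times $1/m$.
\end{rmk}

\begin{rmk}
Nevertheless, under \eqref{cond} the Lindstedt series has a positive radius of convergence for almost every $\om$. Let $\bar u$ be the average of the solution in Proposition \ref{kam}. By \eqref{bounds}, $u(\cdot-\bar u)-\bar u$ is a solution with zero average which is holomorphic in $\e$ with values in $\HH^{s'}$. For rationally independent $\om$ the formal solution with zero average is unique, so it is the Taylor series of this function.
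\end{rmk}

\begin{rmk}
For $s'>0$ the order $\sqrt{|\e|}$ of the excluded measure cannot be improved. By Proposition \ref{converse} with $f=-\cos\theta_0$, almost every $\om$ with $\pi|\om_0|<2s'h_0\sqrt{|\e|}$ has to be excluded.
\end{rmk}

\begin{rmk}
The case $s'=0$ shows that the threshold does not come from measuring the tori in a Fourier norm. If \eqref{cond} holds, then for every $f\in\HH^s$ most tori persist, and by \eqref{bounds} they are holomorphic for $\|\mathrm{Im}\,\f\|<\s$. If \eqref{cond} fails, then by \eqref{BC} and item 2 of Proposition \ref{converse} there is $f\in\HH^s$ for which, in a ball around the origin, almost no torus has even a Lipschitz parametrization.
\end{rmk}

Some questions are left open. The set $\Omega$ is defined through a recursion (Section \ref{resonant}), and we have no arithmetic description of it. Our negative results concern balls around the origin; in a particular ball which avoids the hyperplanes $\om_j=0$ the threshold may be lower. Finally, as in \cite{CGP}, the perturbation does not depend on the actions. It would be interesting to find the exact condition when it does.

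\section{On the weights}\label{weights}

\begin{proof}[Proof of Proposition \ref{check}]
Write $F_\nu=c\,x_\nu e^{-(s+s')|\nu|_\star}$, so that
\[
G_\nu=c\,x_\nu\prod_jz_j^{|\nu_j|},\qquad z_j:=e^{-sh_j+5\s}\le e^{-\s}.
\]
By homogeneity it is enough to prove \eqref{hyp} for $c=1$, with $\e_0$ replaced by some constant. In this proof the constants $C$ depend on $q$, $s$ and the weights.

In the first case $\sum_\nu x_\nu\le1$. Since the weights are monotone, $z_j\sum_{|i|\le|j|}\jap i^{2q}\le C$ by \eqref{cond}, and hence $z_j\le C\jap j^{-2q-1}$. We take
\[
D_j=z_jd_j,\qquad d_j:=2^{-|j|}+\sum_{\nu:\,\nu_j\ne0}x_\nu e^{-\s(\|\nu\|_1-1)} .
\]
Each $\nu$ has at most $\|\nu\|_1$ non-zero components, so $\sum_jd_j\le C$. This gives \eqref{hypa}, and \eqref{hypb} follows from \eqref{cond} and the Cauchy--Schwarz inequality. By H\"older's inequality with exponents $12/5$ and $12/7$, the sum in \eqref{hypc} is at most
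\[
\prod_j\Bigl(1+2\jap j^{6q/7}\sum_{k\ge1}z_j^{5k/7}\Bigr)^{7/12}\le\prod_j\bigl(1+C\jap j^{-(4q+5)/7}\bigr),
\]
which is finite because $q>1/2$.

In the second case $x_\nu\le1$, and monotonicity and \eqref{cond2} give $z_j\le C\jap j^{-2q-2}$. Then $\sum_\nu\prod_iz_i^{|\nu_i|}<\infty$, so we can take $D_j=Cz_j$, and \eqref{hypa} and \eqref{hypb} follow. The sum in \eqref{hypc} is at most
\[
\prod_j\bigl(1+C\jap j^{q/2}z_j^{5/12}\bigr)\le\prod_j\bigl(1+C\jap j^{-(2q+5)/6}\bigr)<\infty .\qedhere
\]
\end{proof}

\section{Majorant series}\label{majorants}

We now begin the proof of Proposition \ref{kam}. From here on, $C$ denotes constants depending only on $q$ and $\s$.

We consider series
\[
A(\theta,y)=\sum_\al A_\al e^{\ii\nu\cdot\theta}y^m,\qquad\al=(\nu,m),
\]
where $\nu,m\in\Z^\Z_f$ and $m_j\ge0$. We set $|\al|:=\|\nu\|_1+\|m\|_1$ and $\supp\al:=\{j:(\nu_j,m_j)\neq(0,0)\}$, and we denote by $A^{[j]}$ the sum of the monomials of $A$ with $j\in\supp\al$.

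A \emph{majorant} is a series with non-negative coefficients. We write $A\preceq M$ if $|A_\al|\le M_\al$ for all $\al$, and $|A|$ for the majorant with coefficients $|A_\al|$. The Poisson bracket $\{A,X\}=\del_\theta A\cdot\del_yX-\del_yA\cdot\del_\theta X$ of two monomials is
\begin{equation}\label{bracket}
\{e^{\ii\nu\cdot\theta}y^m,e^{\ii\nu'\cdot\theta}y^{m'}\}=\sum_j\ii(\nu_jm'_j-m_j\nu'_j)\,e^{\ii(\nu+\nu')\cdot\theta}y^{m+m'-\ee_j}.
\end{equation}
Let $[\cdot,\cdot]$ be the bilinear operation obtained by replacing $\ii(\nu_jm_j'-m_j\nu_j')$ with $|\nu_j|m'_j+m_j|\nu'_j|$. Then $\{A,X\}\preceq[|A|,|X|]$.

\begin{defi}
An \emph{admissible weight of radius $r>0$} is a function
\[
W(\al)=\prod_{j\in\supp\al}\Lambda_j\,e^{a_j|\nu_j|}\varrho_j^{m_j},\qquad\Lambda_j\ge1,\quad a_j\ge\s,\quad\varrho_j\ge r .
\]
We set $W^{(\de)}(\al):=e^{-\de|\al|}W(\al)$ and, for $\mu\in\{p,1\}$,
\[
\|A\|_{W,\mu}:=\sum_\al\bigl(|A_\al|W(\al)\bigr)^\mu .
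\]
A sum $B=\sum_jB_j(\theta_j,y_j)$ is called \emph{on-site}. Its \emph{local norm} is $\sup_j\|B_j\|_{W^\circ,\mu}$, where $W^\circ$ is obtained from $W$ by setting all $\Lambda_j=1$.
\end{defi}

The functional $\|\cdot\|_{W,\mu}$ is subadditive, submultiplicative and homogeneous of degree $\mu$, and $\|A\|_{W,1}\le\|A\|_{W,p}^{1/p}$. The usual estimate for Lie series takes the following form.

\begin{lemma}\label{lie}
Let $W$ be admissible of radius $r$, let $\mu\in\{p,1\}$ and $0<\de\le\s$. For any $k\ge1$ and any majorants $A,X_1,\dots,X_k$,
\[
\Bigl\|\frac1{k!}[\cdots[A,X_1],\dots,X_k]\Bigr\|_{W^{(\de)},\mu}\le\|A\|_{W,\mu}\prod_{i=1}^k\frac{C\|X_i\|_{W,\mu}}{\de^3r^\mu}.
\]
If $A$ is on-site, $\|A\|_{W,\mu}$ can be replaced with the local norm of $A$.
\end{lemma}

\begin{proof}
Set $d_i=\de/2+i\de/(2k)$ and $U_i=W^{(d_i)}$ for $0\le i\le k$. By \eqref{bracket}, the bracket of two monomials with indices $\al$ and $\al'$ consists of at most $|\al'|$ monomials. Each has coefficient at most $|\al||\al'|$, and its index $\al''$ satisfies
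\[
U_i(\al'')\le e\,r^{-1}U_i(\al)U_i(\al').
\]
Moreover $|\al|U_i(\al)\le k\de^{-1}U_{i-1}(\al)$ and $|\al'|^{1+\mu}U_i(\al')^\mu\le C\de^{-2}W(\al')^\mu$. Hence
\begin{equation}\label{onestep}
\|[A,X]\|_{U_i,\mu}\le Ck^\mu\de^{-3}r^{-\mu}\|A\|_{U_{i-1},\mu}\|X\|_{W,\mu}.
\end{equation}
The first assertion follows by iteration, since $k^k\le e^kk!$.

Suppose $A=\sum_jA_j$ is on-site. A monomial $\al'$ of $X$ has non-zero bracket only with the $A_j$ such that $j\in\supp\al'$, which are at most $|\al'|$. Each monomial $\al$ of such an $A_j$ produces one monomial, with $\supp\al''\subseteq\supp\al'$, so that the factor $\Lambda_j$ in $U_i(\al)$ is not needed. Thus \eqref{onestep} holds for the first bracket with the local norm of $A$.
\end{proof}

We also need to integrate one pendulum. For a periodic function of one variable we set $|g|_a:=\sum_k|g_k|e^{a|k|}$.

\begin{lemma}\label{pend}
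Let $a\ge0$ and $\varpi\in\C\setminus\{0\}$, and let $P$ be a periodic function with $|P_k|\le De^{-(a+\s)|k|}$. If $D/|\varpi|^2$ is small enough, depending only on $\s$, there is a function $v$ with zero average such that
\[
\varpi^2v''+P'(\theta+v)=0,\qquad|v|_a+|v'|_a\le CD/|\varpi|^2 .
\]
It is real if $\varpi$ and $P$ are, and it is holomorphic in any parameter on which $\varpi$ and the $P_k$ depend holomorphically. The symplectic substitution
\begin{equation}\label{subst}
\theta\mapsto\theta+v(\theta),\qquad y\mapsto\varpi v'(\theta)+\frac y{1+v'(\theta)}
\end{equation}
transforms $\varpi y+\frac12y^2+P(\theta)$ into $\varpi y+\frac12(1+v')^{-2}y^2$ plus a constant.
\end{lemma}

\begin{proof}
For $|v|_a\le\s/2$ we have
\[
|P'(\theta+v)|_a+|P''(\theta+v)|_a\le2D\sum_kk^2e^{-\s|k|/2}\le CD .
\]
Let $\del^{-2}$ remove the average and integrate twice. Then $v\mapsto-\varpi^{-2}\del^{-2}P'(\theta+v)$ is a contraction of the ball $|v|_a\le\s/2$. Its fixed point satisfies the stated bound, and it is the uniform limit of iterates which have the stated reality and holomorphy properties. It solves $\varpi^2v''+P'(\theta+v)=\mathrm{const}$. The left side, multiplied by $1+v'$, is the derivative of the periodic function
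\[
K:=\varpi^2\bigl(v'+\tfrac12v'^2\bigr)+P(\theta+v).
\]
Averaging shows that the constant is zero, and hence that $K$ is constant. Finally, \eqref{subst} transforms the Hamiltonian into $K+\varpi y+\frac12(1+v')^{-2}y^2$.
\end{proof}

\section{Scales and slow sites}\label{scales}

Fix $b>1$, depending only on $q$, such that $bp<1/2$ and $2b<2+1/q$. Fix $\eta\in(0,1/4]$ such that
\begin{equation}\label{eta}
\eta^p\sum_{k\in\Z}e^{-p\s|k|}\le p\s .
\end{equation}
Four more constants are chosen in this order: $\eta_0$ small, $L\ge2$ large, $\kappa$ small, $\e_0$ small. The constants $C$ do not depend on these four. For $n\ge0$ set
\[
\de_n=\frac\s{2^{n+3}},\qquad\s_n=\s+4\de_n,\qquad L_n=L^{n+1},\qquad t_n=L^{-n(n+1)/2},\qquad r_n=\kappa\,t_n^b .
\]
Then $t_n/t_{n+1}=L_n$, $\s_n-\s_{n+1}=2\de_n$, $\sum_n\de_n\le1/4$ and $\prod_n(1+\de_n)\le2$. At step $n$ the actions are measured in units $r_n$, and we invert small divisors down to size $t_{n+1}$. The small parameter of the step is $\vartheta_n:=r_n/t_{n+1}=\kappa L_nt_n^{b-1}$. Since $t_n$ decays faster than exponentially,
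\begin{equation}\label{small}
\sup_nL_n\de_n^{-5}\vartheta_n^p\to0\qquad\hbox{as }\kappa\to0 .
\end{equation}

A site $j$ is \emph{slow} at step $n$ if it belongs to
\[
S_n:=\{j\in\Z:t_n\jap j^q\ge1\}.
\]
Thus $S_0=\Z$, and the finite sets $J_n:=S_n\setminus S_{n+1}$ partition $\Z$. For $j\in S_n$, \eqref{hypa} gives $D_j\le\e_0t_n^{2+1/q}$. Since $2b<2+1/q$, for $\e_0$ small we have
\begin{equation}\label{slow}
2D_j\le r_{n+1}^2\qquad\forall n\ge0,\quad\forall j\in S_n .
\end{equation}

Set $\lambda_{n,j}:=\max\{1,t_n\jap j^q\}$ and define the admissible weights
\begin{align*}
V_n(\al)&:=r_n^{\|m\|_1}\exp\Bigl(s'|\nu|_\star+\s_n\|\nu\|_1+3\s\sum_{j\in S_n}(|\nu_j|+m_j)\Bigr),\\
W_n(\al)&:=V_n(\al)\prod_{j\in\supp\al}\lambda_{n,j}^{1/(2p)} .
\end{align*}
The sum over $S_n$ is a reserve, which each site spends once, when it ceases to be slow. Let $V_n^+$ and $W_n^+$ be defined as $V_{n+1}$ and $W_{n+1}$, but with this sum still extended over $S_n$. Then
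\begin{equation}\label{plus}
V_n^+\le V_n^{(2\de_n)},\qquad W_n^+\le W_n^{(2\de_n)} .
\end{equation}
We use the rescaled functionals
\[
N_n(A):=r_n^{-2p}\|A\|_{W_n,p},\qquad N_n^+(A):=r_{n+1}^{-2p}\|A\|_{W^+_n,p},
\]
and we abbreviate $\|\cdot\|_{V,1}$ to $\|\cdot\|_V$. Note that $N_n(A)\le1$ implies $\|A\|_{V_n}\le r_n^2$.

\begin{defi}
At step $n$, an index $\al=(\nu,m)$ with $\|m\|_1\le2$ is called
\begin{itemize}
\item \emph{elementary}, if either $\nu=0$ and $\|m\|_1\le1$, or $m=0$ and $\nu\in\Z\ee_j$ for some $j\in S_n$;
\item \emph{active}, if it is not elementary, $\|m\|_1\le1$, and $\nu_j\ne0$ for some $j\notin S_{n+1}$;
\item \emph{inert} otherwise.
\end{itemize}
We denote by $\Pi_n^{\rm ac}$ and $\Pi_n^{\rm in}$ the projections on the active and on the inert monomials.
\end{defi}

We now introduce two operators on majorants of degree at most $2$ in $y$. They will bound the effect of the two changes of variables performed at step $n$. Let $\bar B_n$ be the on-site majorant with
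\[
\bar B_{n,j}:=y_j^2+(r_n^2+y_j^2)\sum_{k\ne0}\frac{e^{\ii k\theta_j}}{V_n(k\ee_j,0)} .
\]
The first operator is
\[
\cE_n(M):=\sum_{k\ge1}\frac1{k!}[\cdots[\bar B_n+M,\underbrace{X],\dots,X}_{k}],\qquad X:=\frac{\Pi^{\rm ac}_nM}{t_{n+1}} .
\]
The second is the linear operator $\cA_n$ which, in each monomial and for each $j\in J_n$, replaces $e^{\ii\nu_j\theta_j}y_j^{m_j}$ with
\[
e^{\ii\nu_j\theta_j}(1+g_j)^{|\nu_j|}\bigl((1+g_j)y_j+r_{n+1}g_j\bigr)^{m_j},\qquad g_j:=\eta\sum_{k\in\Z}e^{-(s'h_j+3\s)|k|}e^{\ii k\theta_j}.
\]
Both are monotone for $\preceq$. Both preserve the bound $2$ on the degree, since $X$ is affine in $y$.

\begin{lemma}\label{lemA}
For any majorant $M$ and any $j$,
\[
N_{n+1}(\cA_nM)\le N_n^+(M),\qquad\|\cA_nM\|_{V_{n+1}}\le\|M\|_{V_n^+},\qquad\|(\cA_nM)^{[j]}\|_{V_{n+1}}\le\|M^{[j]}\|_{V_n^+}.
\]
\end{lemma}

\begin{proof}
Let $(W,\mu)$ be $(W_{n+1},p)$ or $(V_{n+1},1)$. For $j\in J_n$ we have $j\notin S_{n+1}$ and $\lambda_{n+1,j}=1$. Since $\s_{n+1}\le2\s$, \eqref{eta} gives $\|g_j\|_{W,\mu}\le\mu\s$. By submultiplicativity, $\cA_n$ multiplies the value of $\|\cdot\|_{W,\mu}$ on a monomial by at most
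\[
\prod_{j\in J_n}(1+2\mu\s)^{|\nu_j|+m_j}\le\Bigl(\frac{V_n^+(\al)}{V_{n+1}(\al)}\Bigr)^\mu .
\]
This proves the first two bounds. The third follows because $\cA_n$ does not enlarge supports.
\end{proof}

\begin{lemma}\label{lemE}
Let $\kappa$ be small enough. If $M'\preceq M$ are majorants and $N_n(M)\le1$, then
\begin{align}
N_n^+\bigl(\cE_n(M)-\cE_n(M')\bigr)&\le\de_nN_n(M-M'),\label{E1}\\
\|\cE_n(M)^{[j]}\|_{V_n^+}&\le\de_n\|M^{[j]}\|_{V_n}\qquad\forall j\in\Z.\label{E2}
\end{align}
\end{lemma}

\begin{proof}
For both values of $\mu$, the local norm of $\bar B_n$ with respect to $V_n^{(\de_n)}$ is at most $C\de_n^{-1}r_n^{2\mu}$. Write the difference of the $k$-th terms of $\cE_n(M)$ and $\cE_n(M')$ as a telescopic sum of $k+1$ terms, each linear in $M-M'$. Apply Lemma \ref{lie} with $W=W_n^{(\de_n)}$, $r=r_n/e$ and $\de=\de_n$. Using \eqref{plus} and $(r_n/r_{n+1})^{2p}\le L_n$, we find
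\[
N_n^+\bigl(\cE_n(M)-\cE_n(M')\bigr)\le CL_n\de_n^{-1}\sum_{k\ge1}(k+1)\bigl(C\de_n^{-3}\vartheta_n^p\bigr)^k\,N_n(M-M').
\]
So \eqref{E1} follows from \eqref{small}.

For \eqref{E2}, take any $\Lambda\ge1$ such that $\Lambda\|M^{[j]}\|_{V_n}\le r_n^2$. Let $\widehat V(\al)$ be $\Lambda V_n(\al)$ if $j\in\supp\al$, and $V_n(\al)$ otherwise. This weight is admissible, $\|M\|_{\widehat V}\le2r_n^2$, and the local norm of $\bar B_n$ does not depend on $\Lambda$. Lemma \ref{lie} with $\mu=1$ gives
\[
\Lambda\|\cE_n(M)^{[j]}\|_{V_n^+}\le\|\cE_n(M)\|_{\widehat V^{(2\de_n)}}\le C\de_n^{-1}r_n^2\sum_{k\ge1}\bigl(C\de_n^{-3}\vartheta_n\bigr)^k\le\de_nr_n^2 .
\]
Now choose $\Lambda=r_n^2/\|M^{[j]}\|_{V_n}$, or let $\Lambda\to\infty$ if $M^{[j]}=0$.
\end{proof}

\section{Resonant terms}\label{resonant}

In this section we construct the set $\Omega$. We regard $\om$ as a random point of $\UU$, and write $\PP$ for $\meas$ and $\EE$ for the expectation.

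Bisect each factor of $\UU$ repeatedly, stopping as soon as the pieces have length at most $2t_n$. Only finitely many factors are divided, so we obtain a finite partition of $\UU$ into boxes. Let $\cF_n$ be the $\s$-algebra it generates; these $\s$-algebras increase with $n$. Since $\rho\ge1$, the $j$-th side of a box has length at least $\min\{t_n,\jap j^{-q}\}=t_n/\lambda_{n,j}$. The centre $\om^{(n)}$ of the box containing $\om$ satisfies $\|\om-\om^{(n)}\|\le t_n$.

\begin{defi}\label{defres}
An index $\al=(\nu,m)$ which is active at step $n$ is \emph{resonant} if
\[
|\om^{(n+1)}\cdot\nu|<3t_{n+1}\|\nu\|_1,
\]
and \emph{non-resonant} otherwise. The corresponding projections, which are $\cF_{n+1}$-measurable, are denoted by $\Pi_n^{\rm res}$ and $\Pi_n^{\rm nr}$.
\end{defi}

Since $\lambda_{n,j}/\lambda_{n+1,j}=\min\{\lambda_{n,j},L_n\}$, the ratio $N_n^+/N_n$ on the monomial with index $\al$ is
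\[
Z_n(\al):=L_n^{bp(2-\|m\|_1)}\,e^{-2p\de_n\|\nu\|_1}\prod_{j\in\supp\al}\min\{\lambda_{n,j},L_n\}^{-1/2}.
\]
The next lemma says that, on average, the terms we do not remove are not amplified by the change of scale.

\begin{lemma}\label{linear}
Let $L$ be large enough. If $\al$ is inert at step $n$, then $Z_n(\al)\le1$. If $\al$ is active, then
\[
Z_n(\al)\,\PP(\al\hbox{ is resonant}\mid\cF_n)\le\de_n,\qquad Z_n(\al)\,\PP(\al\hbox{ is resonant})\le\de_n/\rho .
\]
\end{lemma}

\begin{proof}
Let $\al$ be inert. If $\|m\|_1=2$ there is nothing to prove. Otherwise $\nu$ is non-zero and supported in $S_{n+1}$, where $\lambda_{n,j}\ge L_n$. If $\|m\|_1=1$, this gives $Z_n(\al)\le L_n^{bp-1/2}\le1$. If $m=0$, then $\nu$ has at least two non-zero components, because $\al$ is not elementary, and so $Z_n(\al)\le L_n^{2bp-1}\le1$.

Let $\al$ be active. Choose $i$ with $\nu_i\ne0$ and $|i|$ minimal, and set $\lambda=\lambda_{n,i}$. Since $i\notin S_{n+1}$, we have $\lambda\le L_n$. Resonance implies $|\om\cdot\nu|<4t_{n+1}\|\nu\|_1$. For fixed values of the other components, this confines $\om_i$ to an interval of length at most $8t_{n+1}\|\nu\|_1$. Therefore
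\[
\PP(\al\hbox{ is resonant}\mid\cF_n)\le\frac{8\|\nu\|_1\lambda}{L_n},\qquad\PP(\al\hbox{ is resonant})\le\frac{8\|\nu\|_1\lambda}{\rho L_n}.
\]
We claim that
\[
Z_n(\al)\,\frac{\lambda}{L_n}\le L_n^{bp-1/2}e^{-2p\de_n\|\nu\|_1}.
\]
If $\|m\|_1=1$, the product in $Z_n(\al)$ is at most $\lambda^{-1/2}$, and the claim follows from $\lambda\le L_n$. If $m=0$, then either $\nu$ has a second non-zero component $\nu_j$, for which $\lambda_{n,j}\ge\lambda$, or $i\notin S_n$ and $\lambda=1$. In both cases the product is at most $\lambda^{-1}$, and the claim follows from $L_n^{2bp-1}\le L_n^{bp-1/2}$.

It remains to observe that
\[
8\|\nu\|_1e^{-2p\de_n\|\nu\|_1}L_n^{bp-1/2}\le C\de_n^{-1}L^{-(n+1)(1/2-bp)}\le\de_n
\]
for all $n$, if $L$ is large.
\end{proof}

Define a sequence of random majorants by
\begin{equation}\label{rec}
M_0:=\sum_\nu F_\nu e^{\ii\nu\cdot\theta},\qquad M_{n+1}:=\cA_n\bigl(\Pi_n^{\rm in}M_n+\Pi_n^{\rm res}M_n+\cE_n(M_n)\bigr),
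\end{equation}
continuing as long as $N_n(M_n)\le1$. Note that $M_n$ is $\cF_n$-measurable. Let $\Omega$ be the set of $\om\in\UU$ such that
\begin{equation}\label{Omega}
N_n(M_n)\le1\quad\forall n\ge0,\qquad\qquad\sum_j\frac{D_j}{\om_j^2}\le\eta_0 .
\end{equation}

\begin{lemma}\label{measure}
If $\e_0$ is small enough, then $\meas(\UU\setminus\Omega)\le1/\rho$.
\end{lemma}

\begin{proof}
By \eqref{hypc}, $N_0(M_0)\le\kappa^{-2p}\e_0^p\le1/4$. Let $\bar M_n$ be the deterministic sequence obtained by dropping the term $\Pi_n^{\rm res}M_n$ from \eqref{rec}. By Lemmas \ref{lemA} and \ref{linear} and by \eqref{E1} with $M'=0$, we have inductively $N_{n+1}(\bar M_{n+1})\le(1+\de_n)N_n(\bar M_n)$. Hence $N_n(\bar M_n)\le1/2$ for all $n$.

By monotonicity, $\Delta_n:=M_n-\bar M_n$ is a majorant. Set $Y_n:=N_n(\Delta_n)$, and let $n_*\le\infty$ be the first $n$ such that $Y_n>1/2$. On the event $\{n<n_*\}\in\cF_n$ we have $N_n(M_n)\le1$, so Lemma \ref{lemA} and \eqref{E1} give
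\[
Y_{n+1}\le N_n^+(\Pi_n^{\rm in}\Delta_n)+N_n^+(\Pi_n^{\rm res}\Delta_n)+\de_nY_n+N_n^+(\Pi_n^{\rm res}\bar M_n).
\]
We apply Lemma \ref{linear}. Since $\Delta_n$ is $\cF_n$-measurable, the conditional expectation of the first two terms given $\cF_n$ is at most
\[
N_n(\Pi_n^{\rm in}\Delta_n)+\de_nN_n(\Pi_n^{\rm ac}\Delta_n)\le Y_n .
\]
Since $\bar M_n$ is deterministic, the last term has expectation at most $\de_n/(2\rho)$. Therefore
\[
\EE\,Y_{\min\{n+1,n_*\}}\le(1+\de_n)\,\EE\,Y_{\min\{n,n_*\}}+\frac{\de_n}{2\rho}.
\]
As $Y_0=0$, these expectations are at most $1/(4\rho)$. By Markov's inequality $\PP(n_*<\infty)\le1/(2\rho)$, which bounds the probability that the first condition in \eqref{Omega} fails.

For the second condition we use $\int_\R\min\{1,a^2/x^2\}\,dx=4a$ and \eqref{hypb}:
\[
\PP\Bigl(\sum_j\frac{D_j}{\om_j^2}>\eta_0\Bigr)\le\sum_j\EE\min\Bigl\{1,\frac{D_j}{\eta_0\om_j^2}\Bigr\}\le\frac2\rho\sum_j\jap j^q\sqrt{\frac{D_j}{\eta_0}}\le\frac1{2\rho}.\qedhere
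\]
\end{proof}

\section{Renormalization and convergence}\label{convergence}

Fix $\om\in\Omega$ and a real $f$ with $|f_\nu|\le F_\nu$. Each step of the iteration shifts the frequency vector. We first run the iteration with arbitrarily prescribed frequencies $\om+\xi_n$, and afterwards choose the $\xi_n$ consistently. Set
\[
\beta_{n,j}:=\sum_{k\ge n}\min\{r_k,\,2D_j/r_k\}.
\]
Since $r_{k+1}\le r_k/2$, splitting the sum at $r_k=\sqrt{2D_j}$ shows that $\beta_{n,j}\le\min\{2r_n,6\sqrt{D_j}\}$. Our parameters are $\e\in\C$ and a complex array $\xi=\{\xi_{n,j}\}_{n\ge0,\,j\in\Z}$, with
\[
|\e|<1,\qquad|\xi|:=\sup_{n,j}\frac{|\xi_{n,j}|}{\beta_{n,j}}<4 .
\]
For $\eta_0$ and $\kappa$ small, \eqref{small} and \eqref{Omega} imply
\begin{equation}\label{xi}
\|\xi_n\|\le t_{n+1},\qquad|\xi_{n,j}|\le|\om_j|/2 .
\end{equation}

We construct recursively series of degree at most $2$ in $y$, of the form
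\[
H_n=(\om+\xi_n)\cdot y+B_n+R_n,\qquad
B_{n,j}=\begin{cases}\frac12y_j^2+P_{n,j}(\theta_j),&j\in S_n,\\[1mm]\frac12\bigl(1+v_j'(\theta_j)\bigr)^{-2}y_j^2,&j\notin S_n.\end{cases}
\]
The $P_{n,j}$ have zero average, and we put $P_{n,j}=0$ for $j\notin S_n$. We start from $P_{0,j}=0$ and $R_0=\e f$, so that the Hamilton equations of $H_0$ give $\ddot\theta=-\e\,\del_\theta f(\theta)$. Step $n$ consists of three operations.

\smallskip\noindent\emph{(a) Elementary terms.} Write the elementary part of $R_n$ as
\[
\mathrm{const}+\zeta_n\cdot y+\sum_{j\in S_n}Q_{n,j}(\theta_j),
\]
with $Q_{n,j}$ of zero average. Set $P^+_{n,j}:=P_{n,j}+Q_{n,j}$ for $j\in S_n$.

\smallskip\noindent\emph{(b) Non-resonant terms.} Define
\[
\chi_n:=\sum_{\al\ \text{non-resonant}}\frac{R_{n,\al}}{\ii(\om+\xi_n)\cdot\nu}\,e^{\ii\nu\cdot\theta}y^m,\qquad\cL_n:=\{\cdot,\chi_n\}.
\]
Then $\chi_n$ is affine in $y$ and $\cL_n\bigl((\om+\xi_n)\cdot y\bigr)=-\Pi_n^{\rm nr}R_n$. Hence
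\begin{equation}\label{afterlie}
e^{\cL_n}H_n=\mathrm{const}+(\om+\xi_n+\zeta_n)\cdot y+B_n+\sum_{j\in S_n}Q_{n,j}+R_n^+,
\end{equation}
where
\[
R_n^+:=\Pi_n^{\rm in}R_n+\Pi_n^{\rm res}R_n+E_n,\qquad E_n:=\sum_{k\ge1}\frac{\cL_n^k}{k!}\Bigl(B_n+R_n-\frac{\Pi_n^{\rm nr}R_n}{k+1}\Bigr).
\]

\smallskip\noindent\emph{(c) Sites which cease to be slow.} For $j\in J_n$, let $v_j$ be given by Lemma \ref{pend} with $P=P_{n,j}^+$ and $\varpi=\om_j+\xi_{n+1,j}$. Let $\Psi_n$ be the map which acts as \eqref{subst} on each $j\in J_n$ and as the identity on the other sites. Set
\[
R_{n+1}:=R_n^+\circ\Psi_n,\qquad P_{n+1,j}:=P_{n,j}^+\quad\hbox{for }j\in S_{n+1}.
\]

Writing $T_nA:=(e^{\cL_n}A)\circ\Psi_n$, we obtain from \eqref{afterlie} and Lemma \ref{pend}
\begin{equation}\label{conj}
T_nH_n=H_{n+1}+\mathrm{const},\qquad\hbox{provided that}\quad\xi_{n+1}=\xi_n+\zeta_n .
\end{equation}

\begin{lemma}\label{iter}
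For all values of the parameters and all $n\ge0$, the construction above is well defined, and
\begin{equation}\label{ind}
B_n\preceq\bar B_n,\qquad R_n\preceq M_n,\qquad\|P_{n,j}\|_{V_n}+\|R_n^{[j]}\|_{V_n}\le D_j\prod_{k<n}(1+\de_k)\le2D_j\quad\forall j .
\end{equation}
All coefficients are holomorphic in $(\e,\xi)$, and all the series are real for real $(\e,\xi)$.
\end{lemma}

\begin{proof}
For $n=0$, \eqref{ind} follows from \eqref{hypa}. Assume it at step $n$.

By Definition \ref{defres} and \eqref{xi}, the divisors in $\chi_n$ have modulus at least $t_{n+1}$. Thus $\chi_n\preceq\Pi_n^{\rm ac}|R_n|/t_{n+1}$, and
\begin{equation}\label{En}
E_n\preceq\cE_n(|R_n|)\preceq\cE_n(M_n).
\end{equation}
The last series converges by \eqref{Omega} and Lemma \ref{lemE}.

For $j\in J_n$ we have $\|P_{n,j}^+\|_{V_n}\le2D_j$ and $V_n(k\ee_j,0)\ge e^{(s'h_j+4\s)|k|}$. By \eqref{Omega} and \eqref{xi}, for $\eta_0$ small Lemma \ref{pend} applies with $a=s'h_j+3\s$ and $D=2D_j$. Using also \eqref{slow}, we get
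\begin{equation}\label{vj}
|v_j|_a+|v_j'|_a\le\frac{CD_j}{\om_j^2}\le C\eta_0,\qquad|\varpi v_j'|_a\le\frac{CD_j}{|\om_j|}\le C\sqrt{\eta_0}\,r_{n+1}.
\end{equation}
For $\eta_0$ small, the functions $e^{\pm\ii v_j}-1$, $(1+v_j')^{-1}-1$ and $\varpi v_j'/r_{n+1}$ therefore have $|\cdot|_a$-norm at most $\eta$, so they are majorized by $g_j$. It follows that
\begin{equation}\label{psi}
A\circ\Psi_n\preceq\cA_n|A|
\end{equation}
for any series $A$. Together with \eqref{En} and \eqref{rec}, this gives $R_{n+1}\preceq M_{n+1}$.

Put $Q_{n,j}=0$ for $j\notin S_n$. By \eqref{psi}, Lemma \ref{lemA} and \eqref{E2} with $M=|R_n|$,
\begin{align*}
\|P_{n+1,j}\|_{V_{n+1}}+\|R_{n+1}^{[j]}\|_{V_{n+1}}\le{}&\|P_{n,j}\|_{V_n}+\|Q_{n,j}\|_{V_n}\\
&+\|(\Pi_n^{\rm in}+\Pi_n^{\rm res})R_n^{[j]}\|_{V_n}+\de_n\|R_n^{[j]}\|_{V_n}.
\end{align*}
The second and third terms on the right involve disjoint sets of monomials of $R_n^{[j]}$, so their sum is at most $\|R_n^{[j]}\|_{V_n}$. This proves the last bound in \eqref{ind} at step $n+1$.

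That bound and \eqref{slow} give $B_{n+1,j}\preceq\bar B_{n+1,j}$ for $j\in S_{n+1}$. For $j\notin S_{n+1}$ the same holds because $\frac12|(1+v_j')^{-2}|_{s'h_j+3\s}\le\frac12(1+\eta)^2\le1$.

Each new coefficient is a sum of holomorphic functions, dominated termwise by a convergent series independent of $(\e,\xi)$, and so it is holomorphic. Reality is preserved because all the classes of indices are invariant under $\nu\mapsto-\nu$.
\end{proof}

\begin{lemma}\label{fixed}
There is a holomorphic function $\e\mapsto\xi(\e)$ on the unit disc, real for real $\e$, such that $|\xi|\le1$ and $\xi_{n+1}=\xi_n+\zeta_n$ for all $n$.
\end{lemma}

\begin{proof}
By \eqref{ind} and \eqref{Omega}, $r_n|\zeta_{n,j}|\le\|R_n^{[j]}\|_{V_n}\le\min\{r_n^2,2D_j\}$. Hence the map
\[
\Gamma(\xi)_n:=-\sum_{k\ge n}\zeta_k(\e,\xi)
\]
has holomorphic components and sends $\{|\xi|<4\}$ into $\{|\xi|\le1\}$. By the Cauchy estimates it is a contraction of $\{|\xi|\le1\}$, with constant $1/3$. Its fixed point is the uniform limit of the iterates of $0$, and has the required properties.
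\end{proof}

\begin{proof}[Proof of Proposition \ref{kam}]
The measure estimate is Lemma \ref{measure}. Take $\xi=\xi(\e)$ as in Lemma \ref{fixed}, so that \eqref{conj} holds for all $n$.

\smallskip\noindent\emph{Approximate tori.} We have $\|\chi_n\|_{V_n}\le r_n\vartheta_n$, and hence $\sum_j\|\del_{y_j}\chi_n\|_{V_n}\le\vartheta_n$. Lemmas \ref{lie} and \ref{lemA}, with \eqref{small} and \eqref{psi}, give $\|T_nA\|_{V_{n+1}}\le(1+\de_n)\|A\|_{V_n}$. The series
\[
w^{(n)}_j:=T_n\theta_j-\theta_j=\mathbf 1_{J_n}(j)\,v_j+\Bigl(\sum_{k\ge0}\frac{\cL_n^k\,\del_{y_j}\chi_n}{(k+1)!}\Bigr)\circ\Psi_n
\]
do not depend on $y$. By the same lemmas and \eqref{vj}, for $\eta_0$ and $\kappa$ small,
\begin{equation}\label{w}
\sum_n\sum_j\|w_j^{(n)}\|_{V_{n+1}}\le C\sum_j\frac{D_j}{\om_j^2}+2\sum_n\vartheta_n\le\frac\s2 .
\end{equation}
Define $u^{(0)}=0$ and $u_j^{(n+1)}=T_nu_j^{(n)}+w_j^{(n)}$. These series do not depend on $y$ either. They vanish at $\e=0$, and
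\begin{equation}\label{un}
\sum_j|u_j^{(n)}|_\sharp\le\sum_j\|u_j^{(n)}\|_{V_n}\le\s .
\end{equation}

\smallskip\noindent\emph{The error.} Let $\e$ be real, and consider the phase space $\ell^\infty\times\ell^1\ni(\theta,y)$, with the weakly non-degenerate form $\sum_jdy_j\wedge d\theta_j$. By Lemma \ref{iter} and $\sum_jD_j<\infty$, the functions $H_n$ and $\chi_n$ are smooth on this space and have smooth Hamiltonian vector fields. Since $\chi_n$ is affine in $y$, its flow is complete; let $\Phi_n$ be the time-one map. The terms $\cL_n^kH_n/k!$ have degree at most $2$ in $y$ and geometrically decreasing norms. So Taylor's formula gives $H_n\circ\Phi_n=e^{\cL_n}H_n$, and similarly for $\theta_j$ and $u^{(n)}_j$.

Therefore the symplectic map $\Phi_0\circ\Psi_0\circ\dots\circ\Phi_{n-1}\circ\Psi_{n-1}$ sends the trajectories of $H_n$ to those of $H_0$, and its angle component is $\theta+u^{(n)}(\theta)$. Let $(\theta(t),y(t))$ be the trajectory of $H_n$ starting at $(\f,0)$. Then $\Theta(t):=\theta(t)+u^{(n)}(\theta(t))$ solves $\ddot\Theta=-\e\,\del_\theta f(\Theta)$.

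We have $\|\xi_n\|\le2r_n$, $\|R_n\|_{V_n}\le r_n^2$ and, by \eqref{slow}, $\|P_{n,j}\|_{V_n}\le r_n^2$. Thus, at $y=0$ and as operators on $\ell^\infty$, $\del_y^2H_n=O(1)$ and $\del_\theta\del_yH_n=O(r_n)$. In the sup-norm, uniformly in $\f$,
\[
\dot\theta(0)=\om+O(r_n),\qquad\dot y(0)=O(r_n^2),\qquad\ddot\theta(0)=O(r_n).
\]
By \eqref{un}, the first two derivatives of $u^{(n)}$ are bounded uniformly in $n$. Computing $\ddot\Theta(0)$, we obtain
\begin{equation}\label{approx}
(\om\cdot\del_\f)^2u^{(n)}+\e\,\del_\theta f(\f+u^{(n)})=O(r_n).
\end{equation}

\smallskip\noindent\emph{The limit.} For real $\e$ we have $u^{(n+1)}(\f)=w^{(n)}(\f)+u^{(n)}(\f+w^{(n)}(\f))$. By \eqref{w} and the uniform Lipschitz bound, $u^{(n)}$ converges uniformly to a function $u$. The components $u_j$ are continuous on $\T^\Z$ with the product topology, which is a compact group. Their Fourier coefficients are the limits of those of $u^{(n)}_j$. So \eqref{un} and Fatou's lemma give the first bound in \eqref{bounds}, and each $u_j$ is the sum of its Fourier series. In particular $u\in\HH^{s'}(\T^\Z,\ell^\infty(\R))$. Passing to the limit in the Fourier coefficients of \eqref{approx} gives the equation in \eqref{torus}.

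By \eqref{un} and Vitali's theorem, the Fourier coefficients converge on the whole disc $|\e|<1$ to holomorphic functions satisfying the same bound. This is the holomorphic extension of $u$.

Finally, $|e^{\ii\nu\cdot u}|_\sharp\le e^{\s\|\nu\|_1}$, so the equation and \eqref{hypa} yield
\[
|(\om\cdot\del_\f)^2u_j|_\sharp\le\sum_\nu|\nu_j|F_\nu e^{s'|\nu|_\star+2\s\|\nu\|_1}\le D_j/\s .
\]
By the Cauchy--Schwarz inequality, $|\om\cdot\del_\f u_j|_\sharp^2\le|u_j|_\sharp\,|(\om\cdot\del_\f)^2u_j|_\sharp\le D_j$. The second bound in \eqref{bounds} now follows from \eqref{hypb}, and it implies the condition on the actions in \eqref{torus}.
\end{proof}

\section{Uncoupled pendula}\label{pendula}

\begin{proof}[Proof of Proposition \ref{converse}]
In both items $u$ is bounded. Fix $j$ with $a_j>0$ and set $g=|\e|a_j$. For every $\f$, the function $\theta_j(t)=\f_j+\om_jt+u_j(\f+\om t)$ solves $\ddot\theta_j=-\e a_j\sin\theta_j$ and has mean velocity $\om_j\ne0$. Hence it is a rotation of the pendulum. The period of the rotations is strictly monotone in the energy, so this solution is unique up to time translations. Thus $\theta_j(t)=U_j(\om_jt+\mathrm{const})$, for a fixed increasing diffeomorphism $U_j$ with $U_j(x+2\pi)=U_j(x)+2\pi$. By the classical formula for the rotations, there is $k\in(0,1)$ such that
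\begin{equation}\label{dn}
|\dot\theta_j(t)|=\frac{2\sqrt g}k\,\mathrm{dn}\Bigl(\frac{\sqrt g}k(t-t_0),k\Bigr).
\end{equation}

1. The function $u_j$ is continuous for the product topology, in which $\{\om t\}_{t\in\R}$ is dense. Hence $u_j$ depends only on $\f_j$. Write $u_j=\bar u_j+\tilde u_j(\f_j)$, with $\tilde u_j$ of zero average. Then $\sup|\tilde u_j|\le\sum_{l\ne0}\|u_{l\ee_j}\|$, which tends to $0$ as $|j|\to\infty$. Taking the first Fourier coefficient of
\[
\om_j^2\tilde u_j''=-\e a_j\sin(\f_j+\bar u_j+\tilde u_j),
\]
we find $\om_j^2\|u_{\ee_j}\|\ge|\e|a_j(\frac12-\sup|\tilde u_j|)$. Since $\sum_j\|u_{\ee_j}\|e^{s'h_j}<\infty$, the first assertion follows.

Moreover, $\dot\theta_j$ is holomorphic for $|\mathrm{Im}\,t|<s'h_j/|\om_j|$, while the right side of \eqref{dn} has poles at
\[
\mathrm{Im}\,t=\frac k{\sqrt g}\int_0^{\pi/2}\frac{dx}{\sqrt{\cos^2x+k^2\sin^2x}}\le\frac\pi{2\sqrt g}.
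\]
This gives the second assertion.

2. Let $K$ be the Lipschitz constant of $u$, and set $\psi(x):=U_j^{-1}(x+u_j(x\ee_j))$. Then
\[
x+\om_jt+u_j(x\ee_j+\om t)=U_j(\psi(x)+\om_jt)\qquad\forall x,t\in\R .
\]
The function $\psi$ is Lipschitz and $\psi(2\pi)-\psi(0)=2\pi$, so $\psi'(x_0)\ge1$ at some point $x_0$. The left side is $(1+K)$-Lipschitz in $x$. Differentiating at $x_0$ and letting $t$ vary, we get $\max U_j'\le1+K$. On the other hand, \eqref{dn} gives $\max U_j'\ge2\sqrt g/|\om_j|$. Hence $4|\e|a_j\le(1+K)^2\om_j^2$ for all $j$.
\end{proof}

\end{document}
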